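\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\ombar}{\overline{\omega}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Optimal Unitary Band Reduction in $M(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pati proved that every $4\times 4$ complex matrix is unitarily similar to a tridiagonal one. We determine, for every $n$, all the band shapes to which every $n\times n$ complex matrix can be unitarily reduced. Lower bandwidth $p$ and upper bandwidth $q$ can always be achieved if and only if the shape prescribes at most $n(n-1)/2$ zeros. In particular, the optimal bandwidth is $(1-1/\sqrt2)\,n+O(1)$, with an exact formula for each $n$, and pentadiagonalisation is always possible exactly when $n\le 7$. The proof combines a dimension estimate on pairs of flags with an inequality for permutations.
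\end{abstract}

\maketitle

\section{Main Theorem}

Let $V=\C^n$ carry its standard hermitian inner product. We identify $M=M(n,\C)$ with $\mathrm{End}(V)$, and write $U(n)$ for the unitary group. A {\em flag} $F$ is a chain of subspaces $0=F_0\subset F_1\subset\dots\subset F_n=V$ with $\dim F_i=i$. We put $F_i=V$ for $i>n$.

Let $0\le p,q\le n-1$ be integers. Call a matrix $[a_{ij}]$ {\em $(p,q)$-banded} if $a_{ij}=0$ whenever $i-j>p$ or $j-i>q$. Thus the $(1,1)$-banded matrices are the tridiagonal ones, and the $(0,n-1)$-banded matrices are the upper triangular ones. Throughout the paper,
$$
z=\binom{n-p}{2}+\binom{n-q}{2},\qquad N=\binom n2 ,
$$
so that $z$ is the number of entries required to vanish.

\begin{theorem}\label{main}
For all $n\geq 1$ and $0\le p,q\le n-1$, the following are equivalent:
\begin{itemize}
\item[(i)] For every $A\in M(n,\C)$ there is a $U\in U(n)$ such that $UAU^*$ is $(p,q)$-banded.
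\item[(ii)] For every pair $A,B\in M(n,\C)$ there is a flag $F$ such that $AF_i\subset F_{i+p}$ and $BF_i\subset F_{i+q}$ for all $i$.
\item[(iii)] $\displaystyle\binom{n-p}{2}+\binom{n-q}{2}\le\binom n2$.
\end{itemize}
If (iii) fails, the matrices unitarily similar to a $(p,q)$-banded matrix form a closed set of measure zero.
\end{theorem}

\begin{corollary}\label{bandwidth}
The least $b$ such that every $A\in M(n,\C)$ is unitarily similar to a $(b,b)$-banded matrix is
$$
b(n)=\left\lceil\frac{2n-1-\sqrt{2n^2-2n+1}}{2}\right\rceil=\Bigl(1-\frac1{\sqrt2}\Bigr)n+O(1).
$$
The largest sizes $n$ for which the bandwidths $b=1,2,3,4,5,6$ always suffice are $4,7,10,14,17,21$ respectively.
\end{corollary}

Equality holds in (iii) for $(p,q)=(0,n-1)$, where (i) is Schur's triangularisation theorem, and for $(n,p,q)=(4,1,1)$, where (i) is Pati's theorem. Further cases of equality are $(n,p,q)=(7,1,3)$, $(21,6,6)$ and $(120,35,35)$.

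\begin{remark}
The tridiagonal case was settled by Longstaff \cite{Long} (true for $n=3$, false for $n\ge6$), Fong and Wu \cite{FW} (false for $n=5$) and Pati \cite{Pati} (true for $n=4$). Davidson and \DJ okovi\'c \cite{DD} simplified Pati's proof and showed that a generic $4\times4$ matrix has exactly $12$ tridiagonalising flags.

For general $n$, applying the Gram--Schmidt process to words in $A$ and $A^*$ gives a flag with $AF_i+A^*F_i\subset F_{2i+1}$, and hence a bandwidth of about $n/2$; see \cite{PPW} for staircase forms of this kind. Ko\v sir and Sethuraman, in the appendix to \cite{HS}, obtained a Hessenberg form with $n-1$ further zeros. An and \DJ okovi\'c \cite{AD1,AD2} studied arbitrary zero patterns. They gave a sufficient condition, in the cohomology of the flag variety, for a pattern to be always achievable, and verified it for some infinite families of shapes other than bands.

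The necessity of (iii) is a known dimension count (\cite[\S2]{AD2}). The new assertion of Theorem \ref{main} is its sufficiency. For general patterns the dimension count is not sufficient, even when $n=4$ (see \cite{AD2}).
\end{remark}

\begin{remark}
The flags in (ii) form the intersection of two Hessenberg varieties \cite{DPS}. We prove that it is non-empty by bounding the dimension of the variety of {\em pairs} of such flags. This is a geometric form of the second moment method, and the device of sorting the pairs by relative position goes back to Steinberg \cite{St}. The problem is thereby reduced, in \S3, to an inequality for permutations, which is proved in \S4 and \S5. The analogue of (ii) with a single pair of subspaces in place of a flag was solved by Reineke \cite{Re} by means of quiver representations. We do not use that result.
\end{remark}

\section{Some Lemmas}

The first two lemmas are the easy implications of the theorem. The first is the flag reformulation of \cite[Lemma 2.1]{Pati}, for general bandwidths.

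\begin{lemma}\label{flag}
Statement (ii) of Theorem \ref{main} implies statement (i).
\end{lemma}

\begin{pf}
Apply (ii) to the pair $(A,A^*)$, and choose an orthonormal basis whose first $i$ vectors span $F_i$ for each $i$. In this basis the $(i,j)$ entry of $A$ vanishes for $i-j>p$, and the $(i,j)$ entry of $A^*$ vanishes for $i-j>q$. So the matrix of $A$ is $(p,q)$-banded.
\end{pf}

\begin{lemma}\label{count}
If $z>N$, the matrices unitarily similar to a $(p,q)$-banded matrix form a closed set of measure zero in $M$.
\end{lemma}

\begin{pf}
The set is closed because $U(n)$ is compact. The space $\mathcal B$ of $(p,q)$-banded matrices is stable under conjugation by the diagonal torus $T\subset U(n)$. Hence the set is the image of the manifold $U(n)\times_T\mathcal B$ under a smooth map. This manifold has real dimension $2N+2(n^2-z)<2n^2$.
\end{pf}

\begin{definition}
Let $\Fl$ be the variety of flags in $V$. It is smooth, projective and irreducible, of dimension $N$. For $F\in\Fl$ and $0\le e\le n-1$, put
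$$
H_e(F)=\{A\in M: AF_i\subset F_{i+e}\ \text{for all } i\},
$$
a subspace of codimension $\binom{n-e}2$ in $M$. Let $H_e^\circ(F)\subset H_e(F)$ be the non-empty open subset on which $AF_i\not\subset F_{i+e-1}$ for all $1\le i\le n-e$. In a basis adapted to $F$, this says that no entry in a position $(i+e,i)$ vanishes.

For a permutation $w\in S_n$ and an integer $e\ge0$, put
$$
K_e(w)=\#\{(x,x'): x'-x>e\ \text{ and }\ w(x')-w(x)>e\}.
$$
We call $w$ {\em $e$-admissible} if
\begin{equation}\label{adm}
w(x+e)\le w(x)+e\quad\text{and}\quad w^{-1}(x+e)\le w^{-1}(x)+e\qquad(1\le x\le n-e).
\end{equation}
\end{definition}

We recall the Bruhat decomposition. Given two flags $F,F'$, there are a basis $v_1,\dots,v_n$ of $V$ and a unique $w\in S_n$ such that
$$
F_i=\mathrm{span}\{v_x:x\le i\},\qquad F'_i=\mathrm{span}\{v_x:w(x)\le i\}
$$
for all $i$. The pairs $(F,F')$ with a given $w$ form a single $GL(V)$-orbit $O_w\subset\Fl\times\Fl$.

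\begin{lemma}\label{bruhat}
Let $(F,F')\in O_w$ and $0\le e\le n-1$. Then:
\begin{itemize}
\item[(i)] $H_e(F)\cap H_e(F')$ has codimension $2\binom{n-e}{2}-K_e(w)$ in $M$.
\item[(ii)] $\dim O_w=2N-K_0(w)$.
\item[(iii)] If $H_e^\circ(F)\cap H^\circ_e(F')$ is non-empty, then $w$ is $e$-admissible.
\end{itemize}
\end{lemma}

\begin{pf}
Write $Av_x=\sum_{x'}a_{x'x}v_{x'}$. Then $A\in H_e(F)$ means that $a_{x'x}=0$ for $x'-x>e$, and $A\in H_e(F')$ means that $a_{x'x}=0$ for $w(x')-w(x)>e$. These two sets of positions have $K_e(w)$ elements in common, which gives (i).

The stabiliser of $(F,F')$ in $GL(V)$ is the open set of invertible elements of $H_0(F)\cap H_0(F')$. So (ii) follows from (i) with $e=0$.

If $A\in H_e^\circ(F)\cap H_e^\circ(F')$, then $a_{x+e,x}\ne0$ for $1\le x\le n-e$. Since $A\in H_e(F')$, this forces $w(x+e)-w(x)\le e$. Exchanging $F$ and $F'$ replaces $w$ by $w^{-1}$, and gives the other half of (\ref{adm}).
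\end{pf}

\section{The varieties $X$ and $Z$}

\begin{definition}
Put
$$
X=\{(F,A,B)\in\Fl\times M\times M: A\in H_p(F),\ B\in H_q(F)\},
$$
and let $\pi:X\to M\times M$ be the projection. Since $X$ is a vector bundle over $\Fl$, it is smooth and irreducible, and
$$
\dim X=N+2n^2-z.
$$
Let $X^\circ\subset X$ be the dense open subset on which $A\in H_p^\circ(F)$ and $B\in H_q^\circ(F)$. Finally, put
$$
Z=\{(F,F',A,B):\ (F,A,B)\in X^\circ\ \text{ and }\ (F',A,B)\in X^\circ\}.
$$
\end{definition}

Statement (ii) of Theorem \ref{main} says exactly that $\pi$ is surjective.

\begin{lemma}\label{criterion}
Suppose that
\begin{equation}\label{key}
K_p(w)+K_q(w)\le K_0(w)
\end{equation}
for every $w\in S_n$ which is both $p$-admissible and $q$-admissible. Then $\pi$ is surjective.
\end{lemma}

\begin{pf}
Let $Z_w$ be the part of $Z$ lying over $O_w$. If $Z_w$ is non-empty, then $w$ is $p$-admissible and $q$-admissible by Lemma \ref{bruhat}(iii). By parts (i) and (ii) of the same lemma, together with (\ref{key}),
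$$
\dim Z_w\le\bigl(2N-K_0(w)\bigr)+\bigl(2n^2-2z+K_p(w)+K_q(w)\bigr)\le 2N+2n^2-2z .
$$
Hence $\dim Z\le2\dim X-2n^2$.

Since $\Fl$ is projective, $Y=\pi(X)$ is closed in $M\times M$. It is irreducible, and the map $X^\circ\to Y$ is dominant. By the theorem on the dimension of fibres (\cite[Ch.~I, \S6.3]{Sha}), there is a dense open subset of $Y$ over which the fibres of $X^\circ\to Y$ are non-empty of dimension $\dim X-\dim Y$. The fibres of $Z\to Y$ are the cartesian squares of those of $X^\circ\to Y$. Therefore
$$
\dim Z\ge\dim Y+2(\dim X-\dim Y)=2\dim X-\dim Y .
$$
Comparing the two bounds gives $\dim Y\ge2n^2$, so $Y=M\times M$.
\end{pf}

For the identity permutation, (\ref{key}) is the inequality $z\le N$. Our task is to show that this one case implies all the other admissible ones.

\section{Some counting functions}

In this section $1\le p\le q\le n-1$, and $w\in S_n$ is $p$-admissible and $q$-admissible. We do not yet assume that $z\le N$. We abbreviate $K_e(w)$ to $K_e$, and write $t_+=\max(t,0)$ and $\one=(1,1)$.

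\begin{notation}
Let $P=\{(x,w(x)):1\le x\le n\}$ be the graph of $w$. For integers $x,y,t$ put
$$
u(x,y)=\#\{a\in P:a_1>x,\ a_2>y\},\qquad r(t)=\#\{a\in P:a_1\le t,\ a_2\le t\}.
$$
Then $K_e=\sum_{a\in P}u(a+e\one)$ and $u(x,y)\le(n-\max(x,y))_+$. Also $r(t)=0$ for $t\le0$, and since $w$ is a bijection,
\begin{equation}\label{ru}
r(t)\le t,\qquad u(t,t)=n-2t+r(t)\qquad(0\le t\le n).
\end{equation}
Define
$$
f(x,y)=u(x,y)-u(x+q,y+q),\qquad \varphi(t)=f(t,t),\qquad \psi(t)=r(t)-r(t-p).
$$
All three functions are non-negative, and $f(x,y)=0$ if $\max(x,y)\ge n$.

We order $\Z_{\ge0}^2$ coordinatewise. A {\em down-set} is a subset of $\Z_{\geq 0}^2$ which contains, with each of its points, all smaller points. For a down-set $D$ put
$$
h(D)=\#\{a\in P: a\in D,\ a+p\one\notin D\}=\#\{a\in P: a\in D\}-\#\{a\in P:a+p\one\in D\}.
$$
For the square $R_t=\{0,\dots,t\}^2$ we have $h(R_t)=\psi(t)$.
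\end{notation}

Admissibility is used only through the next lemma.

\begin{lemma}\label{mono}
\leavevmode
\begin{itemize}
\item[(i)] On $\Z_{\ge0}^2$, the function $f$ is non-increasing in each variable. In particular, $\varphi(t)$ is non-increasing for $t\ge0$.
\item[(ii)] If $D$ is a down-set with $R_t\subset D\subset R_n$, where $t\geq 0$, then $h(D)\ge\psi(t)$. In particular, $\psi(t)$ is non-decreasing for $t\le n$.
\end{itemize}
\end{lemma}

\begin{pf}
Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement holds or fails. For $x\ge1$,
$$
f(x-1,y)-f(x,y)=[\,x\le n,\ w(x)>y\,]-[\,x+q\le n,\ w(x+q)>y+q\,].
$$
This is non-negative, because $w(x+q)\le w(x)+q$. The second variable is treated in the same way, using $w^{-1}$. This proves (i).

For (ii), note that
$$
h(D)-\psi(t)=\#\{a\in P:a\in D\setminus R_t\}-\#\{a\in P:a+p\one\in D\setminus R_t\}.
$$
We inject the second set into the first. Let $a=(x,y)\in P$ with $a+p\one\in D\setminus R_t$. Then $x+p\le n$ and $y+p\le n$. If $x+p>t$, send $a$ to $(x+p,w(x+p))$. Otherwise $y+p>t$, and we send $a$ to $(w^{-1}(y+p),y+p)$.

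In both cases the image is a point of $P$ outside $R_t$. By $p$-admissibility it is at most $a+p\one$, so it lies in $D$. Each of the two rules is injective. Images under the first rule have first coordinate greater than $t$, while images under the second have first coordinate at most $x+p\le t$. So the map is injective.
\end{pf}

\begin{notation}
Put $L=\psi(n)=n-r(n-p)$, so that $L\ge p$ by (\ref{ru}). For $1\le s\le L$, let $t_s$ be the least $t$ with $\psi(t)\ge s$. Then $1\le t_1\le\dots\le t_L\le n$, and by Lemma \ref{mono}(ii),
\begin{equation}\label{jumps}
\psi(t)=\#\{s:t_s\le t\}\quad(t\le n),\qquad\quad s\le\psi(t_s)\le r(t_s)\le t_s .
\end{equation}
Next, put
$$
m=n-p-q,\qquad k=\lfloor q/p\rfloor\ge1,\qquad \om(t)=\sum_{j\ge0}(m-t-jp)_+ .
$$
The function $\om$ is convex and non-increasing, it vanishes for $t\ge m$, and
\begin{equation}\label{rec}
t+\om(t)=m+\om(t+p)\qquad(t\le m).
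\end{equation}
Finally, put
$$
g_s=\varphi(t_s)-\om(t_s)\qquad(1\le s\le L).
$$
Call the index $s$ {\em active} if $t_s\le m$. The active indices form an initial segment, possibly empty, of $\{1,\dots,L\}$. For an inactive index, $g_s=\varphi(t_s)\ge0$.
\end{notation}

\begin{lemma}\label{reduce}
$K_0-K_p-K_q\ge g_1+\dots+g_L$.
\end{lemma}

\begin{pf}
For an integer $\lambda\ge1$, let $D_\lambda$ be the set of points of $\Z_{\ge0}^2$ at which $f\ge\lambda$. By Lemma \ref{mono}(i), it is a down-set contained in $R_n$, and
$$
K_0-K_p-K_q+K_{p+q}=\sum_{a\in P}\bigl(f(a)-f(a+p\one)\bigr)=\sum_{\lambda\ge1}h(D_\lambda).
$$
If $\varphi(t_s)\ge\lambda$, then $R_{t_s}\subset D_\lambda$, so $h(D_\lambda)\ge\psi(t_s)\ge s$ by Lemma \ref{mono}(ii). Thus $h(D_\lambda)\ge\#\{s:\varphi(t_s)\ge\lambda\}$. Summing over $\lambda$ gives
\begin{equation}\label{gain}
K_0-K_p-K_q+K_{p+q}\ge\sum_{s=1}^L\varphi(t_s).
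\end{equation}

On the other hand, by (\ref{jumps}), for $t\le n$ we have
$$
r(t)=\sum_{j\ge0}\psi(t-jp)=\#\{(s,j):j\ge0,\ t_s+jp\le t\}.
$$
Therefore
\begin{equation}\label{cost}
K_{p+q}\le\sum_{a\in P}\bigl(m-\max(a_1,a_2)\bigr)_+=\sum_{t=1}^{m-1}r(t)=\sum_{s=1}^L\om(t_s).
\end{equation}
Subtracting (\ref{cost}) from (\ref{gain}) proves the lemma.
\end{pf}

Individual terms $g_s$ may be negative. We shall need two lower bounds for them.

\begin{lemma}\label{estimates}
Let $s$ be active. Then $t_s+q\le n$, and:
\begin{itemize}
\item[(i)] $g_s\ge q-\om(s)+k\bigl(p-\psi(t_s+q)\bigr)_+$.
\item[(ii)] If $s\le p$, then
$$
g_s+\varphi(t_s+q)\ge\min\bigl\{\,q+\min(q,m)-\om(s),\ \ s+p+q-m\,\bigr\}.
$$
\end{itemize}
\end{lemma}

\begin{pf}
Write $t=t_s$. Then $s\le t\le m$ and $r(t)\ge s$, and $t+q\le m+q\le n$. By (\ref{ru}),
$$
\varphi(t)=2q-r(t+q)+r(t).
$$
We have $r(t+q)\le t+q$. Since $\psi$ is non-decreasing and $t+q-kp\ge0$, we also have
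$$
r(t+q)=\sum_{j=0}^{k-1}\psi(t+q-jp)+r(t+q-kp)\le k\,\psi(t+q)+t+q-kp .
$$
Hence $\varphi(t)\ge q-t+s+k\bigl(p-\psi(t+q)\bigr)_+$. By (\ref{rec}), $t+\om(t)\le s+\om(s)$. This proves (i).

For (ii), using (\ref{ru}) again,
\begin{align*}
\varphi(t)+\varphi(t+q)&=u(t,t)-u(t+2q,t+2q)\\
&\ge n-2t+r(t)-(n-t-2q)_+\ \ge\ s+\min(2q-t,\ n-2t).
\end{align*}
So $g_s+\varphi(t+q)\ge s+\Phi(t)$, where $\Phi(t)=\min(2q-t,\,n-2t)-\om(t)$. The function $\Phi$ is concave, so its minimum on $[s,m]$ is attained at an endpoint. Since $s\le p\le q$, the endpoints give
$$
s+\Phi(s)=\min(2q,\,n-s)-\om(s)\ge q+\min(q,m)-\om(s),\qquad s+\Phi(m)=s+p+q-m .
$$
This proves (ii).
\end{pf}

\section{Numerical computations}

We now bring in the hypothesis $z\le N$. Direct expansion gives $N-z=pq-\frac12m(m-1)$, so the hypothesis reads
\begin{equation}\label{hyp}
m(m-1)\le2pq .
\end{equation}

\begin{notation}\label{Gdef}
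Assume (\ref{hyp}), that $1\le p\le q$, and that $p<m$. The mean of $\om(1),\dots,\om(p)$ satisfies
\begin{equation}\label{mean}
\ombar:=\frac1p\sum_{t=1}^p\om(t)=\frac1p\sum_{x\ge1}(m-x)_+=\frac{m(m-1)}{2p}\le q .
\end{equation}
For $0\le s\le p-1$ put
$$
G_s=\ombar-\frac1{p-s}\sum_{t=s+1}^p\om(t).
$$
Then $G_0=0$ and
\begin{equation}\label{share}
(p-s)\,G_s=\sum_{t=1}^s\bigl(\om(t)-\ombar\bigr).
\end{equation}
By Lemma \ref{estimates}(i), the right side of (\ref{share}) bounds the total deficit of the first $s$ terms $g_1,\dots,g_s$ when these indices are active. So $G_s$ is the share of that deficit which each of the remaining $p-s$ indices has to make up.
\end{notation}

\begin{lemma}\label{numerical}
Under the assumptions of \ref{Gdef}, for $1\le s\le p-1$ we have:
\begin{itemize}
\item[(i)] $0\le G_{s-1}\le G_s\le ks$.
\item[(ii)] $G_{s-1}+G_s\le q+\min(q,m)-\om(s)$.
\item[(iii)] $G_{s-1}+G_s\le s+p+q-m$.
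\end{itemize}
\end{lemma}

\begin{pf}
Put $\kappa=\lceil(m-1)/p\rceil$. For an integer $t$, the difference $\om(t)-\om(t+1)$ is the number of $j\ge0$ with $t+jp\le m-1$. Since $p<m$, it follows that
\begin{equation}\label{slopes}
1\le\om(t)-\om(t+1)\le\kappa\qquad(1\le t\le p).
\end{equation}
By (\ref{hyp}), $(m-1)^2\le2pq<2(k+1)p^2\le4k^2p^2$. Hence $\kappa\le2k$, and so $\kappa p\le2q$. Also $\kappa p<m+p<2m$. Thus
\begin{equation}\label{kappa}
\kappa/2\le k,\qquad \kappa p/2\le\min(q,m).
\end{equation}

From the definition of $G_s$,
$$
G_s-G_{s-1}=\frac{1}{(p-s)(p-s+1)}\sum_{t=s+1}^p\bigl(\om(s)-\om(t)\bigr).
$$
Since $\sum_{t=s+1}^p(t-s)=\frac12(p-s)(p-s+1)$, the bounds (\ref{slopes}) give
\begin{equation}\label{incr}
1/2\le G_s-G_{s-1}\le\kappa/2 .
\end{equation}
In particular $G_s\le\kappa s/2\le ks$, and (i) follows.

By (\ref{share}), $\om(s)-\ombar=(p-s)G_s-(p-s+1)G_{s-1}$. Hence, by (\ref{incr}),
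$$
G_{s-1}+G_s+\om(s)-\ombar=G_s+(p-s)(G_s-G_{s-1})\le\kappa p/2 .
$$
Together with (\ref{mean}) and (\ref{kappa}), this proves (ii).

For (iii), the convexity of $\om$ gives $2\ombar\le\om(1)+\om(p)$. Also $\om(1)=m-1+\om(p+1)$ by (\ref{rec}), and $\om(p)\ge\om(p+1)+1$ by (\ref{slopes}). So
$$
2G_{p-1}=2\bigl(\ombar-\om(p)\bigr)\le\om(1)-\om(p)\le m-2 .
$$
By the lower bound in (\ref{incr}),
$$
G_{s-1}+G_s\le2G_s\le2G_{p-1}-(p-1-s)\le s+m-p-1 .
$$
It remains to see that $m-p-1\le p+q-m$, that is, $2m-1\le2p+q$. This holds because both sides are positive integers and, by (\ref{hyp}),
$$
(2m-1)^2\le8pq+1\le(2p+q)^2+1<(2p+q+1)^2 .
$$
\end{pf}

We can now prove the inequality required in Lemma \ref{criterion}.

\begin{lemma}\label{ineq}
Let $0\le p,q\le n-1$ with $z\le N$. If $w\in S_n$ is $p$-admissible and $q$-admissible, then $K_p(w)+K_q(w)\le K_0(w)$.
\end{lemma}

\begin{pf}
By symmetry we may assume $p\le q$. If $p=0$, then $z\le N$ forces $q=n-1$, and $K_{n-1}(w)=0$, so the inequality holds. Let $p\ge1$. By Lemma \ref{reduce}, it is enough to prove that $g_1+\dots+g_L\ge0$. Recall that $g_s\ge0$ for every inactive $s$.

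If $m\le p$, then $\om(s)=m-s\le q$ for every active $s$. So every $g_s$ is non-negative, by Lemma \ref{estimates}(i). We may therefore assume $p<m$ and use Notation \ref{Gdef}. For an active $s>p$, the same lemma gives
$$
g_s\ge q-\om(p)\ge q-\ombar\ge0 .
$$
Thus it remains to show that
\begin{equation}\label{goal}
g_1+\dots+g_p\ge0 .
\end{equation}

Call an index $s\le p$ {\em deficient} if it is active and $g_s<G_{s-1}$. If no index is deficient, every term of (\ref{goal}) is non-negative. Otherwise, let $S$ be the largest deficient index. The indices $1,\dots,S$ are then all active.

\medskip\noindent
{\em Case 1: $S=p$.} By Lemma \ref{estimates}(i) and (\ref{mean}), $g_1+\dots+g_p\ge p(q-\ombar)\ge0$.

\medskip\noindent
{\em Case 2: $S<p$.} Put $\theta=t_S+q$, so that $\theta\le n$. Lemma \ref{estimates}(ii) and Lemma \ref{numerical}(ii), (iii) give $g_S+\varphi(\theta)\ge G_{S-1}+G_S$. Since $S$ is deficient, it follows that
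\begin{equation}\label{theta}
\varphi(\theta)\ge G_S .
\end{equation}
Put $v=(p-\psi(\theta))_+$. By (\ref{jumps}), $v$ is the number of indices $s\le p$ with $t_s>\theta$. All of these indices exceed $S$.

For $s\le S$ we have $\psi(t_s+q)\le\psi(\theta)$, so Lemma \ref{estimates}(i) gives $g_s\ge\ombar-\om(s)+kv$. We sum over $s\le S$, and use (\ref{share}) and the bound $G_S\le kS$:
\begin{equation}\label{first}
g_1+\dots+g_S\ge-(p-S)\,G_S+kSv\ge-(p-S-v)\,G_S .
\end{equation}

Now let $S<s\le p$. If $s$ is active, then it is not deficient, so $g_s\ge G_{s-1}\ge G_S$. If $s$ is inactive and $t_s\le\theta$, then $g_s=\varphi(t_s)\ge\varphi(\theta)\ge G_S$ by (\ref{theta}). At most $v$ indices remain. They are inactive, so $g_s\ge0$ for each of them. Since $G_S\ge0$, we get
\begin{equation}\label{second}
g_{S+1}+\dots+g_p\ge(p-S-v)\,G_S .
\end{equation}
Adding (\ref{first}) and (\ref{second}) gives (\ref{goal}).
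\end{pf}

\section{Proof of the Main Theorem}

\begin{pf}[Proof of Theorem \ref{main}]
If (iii) holds, then Lemma \ref{ineq} verifies the hypothesis of Lemma \ref{criterion}. So $\pi$ is surjective, which is (ii). By Lemma \ref{flag}, (ii) implies (i). Lemma \ref{count} shows that (i) implies (iii), and also gives the last assertion of the theorem.
\end{pf}

\begin{pf}[Proof of Corollary \ref{bandwidth}]
For $p=q=b$, condition (iii) reads $2(n-b)(n-b-1)\le n(n-1)$. This is equivalent to $(2n-2b-1)^2\le2n^2-2n+1$, and solving for $b$ gives the formula.
\end{pf}

We close with two consequences. The first describes the set of all reducing flags, and shows that the band patterns satisfy the cohomological condition of \cite{AD1,AD2}. Let $I$ be the set of positions $(i,j)$ with $i-j>p$ or $j-i>q$, and put
$$
\chi(x_1,\dots,x_n)=\prod_{(i,j)\in I}(x_i-x_j).
$$
Let $\sigma_1,\dots,\sigma_n$ be the elementary symmetric polynomials. We use Borel's presentations \cite{Bo}
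\begin{align*}
H^*(\Fl,\Q)&=\Q[x_1,\dots,x_n]/(\sigma_1,\dots,\sigma_n),\\
H^*(Sp(n)/T,\Q)&=\Q[x_1,\dots,x_n]/\bigl(\sigma_i(x_1^2,\dots,x_n^2):1\le i\le n\bigr),
\end{align*}
where $T$ is the torus of diagonal complex unitary matrices, and the $x_i$ are the first Chern classes of the line bundles associated with its standard characters.

\begin{corollary}\label{generic}
Suppose $z\le N$. For $A$ in a dense open subset of $M(n,\C)$, the flags $F$ with $AF_i\subset F_{i+p}$ and $A^*F_i\subset F_{i+q}$ for all $i$ form a non-empty smooth projective variety of pure dimension $N-z$. Moreover, $\chi\notin(\sigma_1,\dots,\sigma_n)$.
\end{corollary}

\begin{pf}
The variety $X$ is smooth and $\pi$ is surjective. By generic smoothness, there is a non-empty Zariski open set of regular values of $\pi$, and the fibres over it are non-empty and smooth of pure dimension $N-z$. The pairs $(A,A^*)$ form a real form of the vector space $M\times M$, so those lying in this open set are dense among them. This proves the first assertion.

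Let $E$ be the bundle of rank $z$ on $\Fl$ whose fibre at $F$ is $M/H_p(F)\oplus M/H_q(F)$. It has a filtration whose quotients are the line bundles $\mathrm{Hom}(F_j/F_{j-1},F_i/F_{i-1})$, once for each $i-j>p$ and once for each $i-j>q$. So $c_z(E)=\pm\chi$. A pair $(A,B)$ defines a section of $E$ with zero locus $\pi^{-1}(A,B)$, and at a regular value of $\pi$ this section is transverse to the zero section. Hence $c_z(E)$ is the class of a non-empty projective subvariety of $\Fl$, and so it is non-zero.
\end{pf}

The second consequence is the quaternionic form of the theorem. The passage from the complex to the quaternionic case is due to An and \DJ okovi\'c \cite{AD1}; we include the short argument.

\begin{corollary}
Every $A\in M(n,\HH)$ is conjugate under $Sp(n)$ to a $(p,q)$-banded matrix if and only if $z\le N$.
\end{corollary}

\begin{pf}
Let $\mathcal B_{\HH}$ be the space of $(p,q)$-banded quaternionic matrices. The manifold $Sp(n)\times_{Sp(1)^n}\mathcal B_{\HH}$ has real dimension $4N+4(n^2-z)$, so $z\le N$ is necessary, as in Lemma \ref{count}.

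Conversely, let $z\le N$. The torus $T$ acts on the $(i,j)$ entry of a quaternionic matrix with weights $x_i-x_j$ and $x_i+x_j$. So the bundle on $Sp(n)/T$ associated with $M(n,\HH)/\mathcal B_{\HH}$ has Euler class $\pm\chi(x_1^2,\dots,x_n^2)$. If this class were zero, then averaging a relation over all sign changes of the $x_i$ would give $\chi\in(\sigma_1,\dots,\sigma_n)$, contrary to Corollary \ref{generic}. Hence every section of the bundle has a zero. A zero of the section induced by $U\mapsto U^*AU$ gives the required conjugation.
\end{pf}

\begin{remark}
When $z=N$, Corollary \ref{generic} shows that a general matrix has finitely many reducing flags, and their number is $|\langle\chi,[\Fl]\rangle|$. For $(n,p,q)=(4,1,1)$ this is the number $12$ of \cite{Pati,DD}. Our argument proves that the number is positive in every case of equality, but it does not evaluate it.
\end{remark}

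\end{document}
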